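\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\point}{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpf}{\par\vspace{2mm}\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{10pt}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\pagestyle{plain}
\title{The characteristic numbers of a surface determine it up to conjugation and finite ambiguity}
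\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_d(S)$ be the number of smooth curves in $|\oh_S(d)|$, on a smooth
complex projective surface $S$, that are tangent to the appropriate number
of general hyperplanes. We prove that, for a given Hilbert polynomial,
these numbers determine $S$ up to automorphisms of $\com$ and finitely many
possibilities. In particular, no formula in deformation invariants computes
them, even for cubic surfaces. Cubic surfaces with an Eckardt point serve
as a first example.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\begin{verse}
To establish rigorously and with an exact determination of the limits of
their validity those geometrical numbers which Schubert especially has
determined on the basis of the so-called principle of special position, or
conservation of number \dots\ --- \cite{hilbert}, Problem 15
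\end{verse}

\point
Let $S \subset \proj^r$ be a smooth complex surface with hyperplane class
$L$, and let $n_d = \dim |dL|$. The {\em characteristic numbers} of $|dL|$
count its smooth members passing through $a$ general points and tangent to
$n_d-a$ general hyperplanes. Write $t_d(S)$ for the one with $a=0$.

For the plane, $t_2=1$, $t_3=33616$ and $t_4=23011191144$. The last two
values go back to Maillard and Zeuthen. They were proved by Aluffi
\cite{aluffi} and Kleiman and Speiser \cite{ks} for cubics, and by Vakil
\cite{quartics}, using stable maps, for quartics. Kretschmer \cite{kr} has
recently found a second approach to quartics and announced the numbers for
quintics.

It is natural to hope that stable maps lead to a general formula. Curves of
any genus through general points of a del Pezzo surface are counted by
Gromov--Witten invariants \cite{rational}. For plane curves of genus at
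most 2, tangency conditions are handled by descendant invariants with
explicit corrections \cite{pand, genusone, gkp}. A formula of this kind
makes the answer constant in families of surfaces. We show that the numbers
$t_d$ are instead almost complete invariants of the surface.

Call $S'$ {\em conjugate} to $S$ if it is isomorphic to a surface
$S^\sigma$ obtained by applying a field automorphism $\sigma$ of $\com$ to
the equations of $S$. Clearly $t_d(S^\sigma)=t_d(S)$.

\tpoint{Theorem} \label{finite}
{\em Fix a Hilbert polynomial, an infinite set $\mathbb{D}$ of positive
integers, and integers $c_d$ for $d \in \mathbb{D}$. The smooth surfaces
with this Hilbert polynomial and with $t_d=c_d$ for all $d\in\mathbb{D}$
fall into finitely many conjugacy classes.}

\vspace{2mm}
In particular, up to isomorphism only finitely many of them are defined
over $\overline{\mathbb{Q}}$. The theorem follows from a precise statement
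about conservation of number.

\tpoint{Theorem} \label{drop}
{\em For every smooth surface $S \subset \proj^r$ there is an integer $d_0$
with the following property. Let $(S_b)_{b\in B}$ be a smooth family of
surfaces in $\proj^r$ over a smooth connected curve, with $S_0=S$, and let
$d \geq d_0$. Then $t_d(S) \leq t_d(S_b)$ for general $b$. If equality
holds, then $S_b$ is conjugate to $S$ for all but countably many $b$.}

\vspace{2mm}
The same phenomenon occurs in a problem about plane curves and lines. Take
the three coordinate points of $\proj^2$, the point $(1:1:1)$, and a point
$(1:\xi:\eta)$, with no three collinear. Let $z_d(\xi,\eta)$ be the number
of curves of degree $3d$, with ordinary $d$-fold points at these five
points and no other singularities, that are tangent to $2d(d+1)$ general
lines. By conjugation, it takes the same value $z_d$ at all pairs that are
algebraically independent over $\mathbb{Q}$.

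\tpoint{Theorem} \label{five}
{\em If $\xi$ and $\eta$ are algebraically dependent over $\mathbb{Q}$,
then $z_d(\xi,\eta)<z_d$ for all large $d$.}

\epoint{Sketch of method}
We compactify the space of smooth curves on the surfaces $S_b$ by stable
maps. The number $t_d$ drops at $b=0$ when a suitable boundary divisor lies
entirely over that point (Section \ref{background}). Section \ref{aside}
describes an example.

To produce such divisors, we start with a curve $H \subset S_0$ whose
singularities are ordinary $m$-fold points, and pass a smooth curve $C$
through all of them. We then smooth $mC+H$ so that the limit stable map
contracts no component. A boundary divisor passes through this map, and
along that divisor the multiple points of $H$ cannot come apart (Sections
\ref{boundary} and \ref{smoothing}). So either $t_d$ drops, or $H$ moves to
the nearby surfaces with all its multiple points.

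Every arrangement of transverse smooth curves in $|L|$ is part of such a
curve $H$ (Section \ref{completing}), and one arrangement encodes the
equations of $S_0$ (Section \ref{staudt}). The theorems are deduced in
Section \ref{proofs}.

\epoint{Antecedents}
Our boundary divisors are modelled on the divisor $Y$ of \cite{quartics},
which is Zeuthen's $\zeta$, and Lemma \ref{crossing} is an observation from
\cite[5.5]{quartics}. Limits of dual curves are studied in \cite{vg, ems}.
That vertical components govern the jumping of multiplicities is familiar
from equisingularity theory; see \cite{gg}. The ideal $\cI_2$ of Section
\ref{smoothing} is a doubling in the sense of Ferrand \cite{ferrand}.
Encoding equations by incidences is the method of von Staudt and Mn\"ev
\cite{mnev}, applied to deformation spaces in \cite{murphy} and to rigid
divisors in \cite{par}. Pencils are used to reconstruct varieties from
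their topology in \cite{klos}.

\section{Conventions and background results}
\label{background}

\point
We work over $\com$, and make local calculations in the analytic topology.
Surfaces are smooth, connected and projective. For stable maps see
\cite{fp}. Throughout, $\cS \subset \proj^r \times B$ is a smooth family of
surfaces over a smooth connected curve with a base point $0$. We shrink $B$
around $0$ when convenient.

\epoint{The compactification} \label{space}
Fix $d \geq 2$ with $H^1(S_0,dL)=0$, and put $n=n_d$. The linear systems
$|dL|$ on the fibres form a $\proj^n$-bundle $\cP \rightarrow B$. Let $\cU$
be the open set of smooth curves. The dual of a curve $D\in\cU$ is a
reduced hypersurface in $\check{\proj}^r$ of degree $2p_a(D)-2+2\deg D$.
Its equation defines a morphism $\Delta: \cU \rightarrow \proj^N$ to the
space of forms of that degree.

Take the closure of $\cU$ in the product of $\cP$, $\proj^N$ and the stack
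of stable maps to $\proj^r$. Choose a variety $\cM$ that is finite and
surjective over this closure (\cite[16.6]{lmb}). It is proper over $B$, of
dimension $n+1$. A point of $\cM$ over $b$ gives a stable map
$\rho:\Gamma \rightarrow S_b$, the curve $D=\rho_*[\Gamma]$, and a form
$\Delta$. Let $\beta$ be the pullback of the hyperplane class of $\proj^N$.
A {\em boundary divisor} is an irreducible closed subset $\Xi\subset\cM$ of
dimension $n$ whose image in $\cP$ misses $\cU$. There are finitely many.

\tpoint{Proposition} \label{conservation}
{\em We have $t_d(S_0) \leq t_d(S_b)$ for general $b$. The inequality is
strict if there is a boundary divisor over $0$ on which $\Delta$ is
generically finite.}

\bpf
Let $X_b \subset \cP_b \times \proj^N$ be the closure of the graph of
$\Delta$ on $\cU_b$. The forms vanishing at a point
$\Lambda\in\check{\proj}^r$ make up a hyperplane of $\proj^N$. These
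hyperplanes have no common point, so $n$ general ones cut $X_b$ in a finite
subscheme of $\cU_b$. The scheme of all $(D,\Lambda_1,\dots,\Lambda_n)$
with each $\Lambda_i$ tangent to $D$ is flat over $\cU_b$ with reduced
fibres. It is therefore reduced, and so is its general fibre over
$(\check{\proj}^r)^n$. Hence $t_d(S_b)=\deg \beta^n[X_b]$.

If $\delta$ is the degree of $\cM \rightarrow \cP$, it follows that
$$
\deg \beta^n [\cM_b] = \delta\, t_d(S_b) + \sum_{\Xi} m_\Xi \deg \beta^n[\Xi],
$$
where $\Xi$ runs over the boundary divisors over $b$, and $m_\Xi>0$. The
left side is independent of $b$ (\cite[10.2]{fulton}). The sum is empty for
general $b$. Each of its terms is nonnegative, and is positive when
$\Delta|_\Xi$ is generically finite.
\epf

In the next two lemmas $\rho:\Gamma\rightarrow S_b$ and $\Delta$ come from
a point of $\cM$.

\tpoint{Lemma} \label{crossing}
{\em Suppose $\rho$ is an immersion at two distinct smooth points of
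$\Gamma$ with the same image. Then the two image germs coincide.}

\bpf
Otherwise the germs have an isolated intersection, which persists under
deformation. But $\rho$ is a limit of embeddings.
\epf

If $\rho$ is finite, call the images of the nodes of $\Gamma$ and of the
zeros of $d\rho$ its {\em sommets}, following Zeuthen.

\tpoint{Lemma} \label{dual}
{\em If $\rho$ is finite, then $\Delta$ determines the set of sommets and
the components of $\rho(\Gamma)$ that are not lines.}

\bpf
Deform $\rho$ to an embedding of a smooth curve, along a smooth curve $T$
mapping to $\cM$. In $\Gamma_T \times \check{\proj}^r$ consider the pairs
$(x,\ell)$ such that $\ell\circ\rho$ vanishes at $x$, as does its
differential in $\omega_{\Gamma_T/T}$. This locus is locally given by two
equations, so its components have dimension at least $r$. Its special fibre
has dimension at most $r-1$, as $\rho$ is finite. Thus no component lies in
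the special fibre, and the zero set of $\Delta$ is the image of that fibre.
This image is the union of the duals of the components of $\rho(\Gamma)$
and the hyperplanes dual to the sommets. Now apply biduality to its
irreducible components.
\epf

\section{Aside: Eckardt points}
\label{aside}

\tpoint{Proposition} \label{eckardt}
{\em If a smooth cubic surface $S_0$ contains three concurrent lines, then
$t_4(S_0)$ is smaller than its value on a general cubic surface.}

\point
The proof is in \ref{eckardtproof}. Here is an informal parameter count,
which will not be used. Let $H$ be the union of the three lines, $p$ their
common point, and $C$ a general plane section through $p$. Then $3C+H$ lies
in $|4L|$, whose smooth members have genus 19, and $n_4=30$.

Consider curves $\Sigma$ with equation $z^3+a_2z+a_3=0$ in the total space
of $\oh_C(C+3p)$, a line bundle of degree 6 on an elliptic curve. They have
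genus 19 and depend on $12+18-1=29$ parameters. Require that the three
points of $\Sigma$ over $p$, together with $\infty$, have the same
cross-ratio as the tangent directions of the three lines and $C$. This is
one condition. Attaching a line at each of the three points gives a stable
map. As $C$ moves in a net, these maps depend on $28+2=30$ parameters.

The boundary of a compactification of $|4L|$ on $S_0$ alone has dimension
at most 29. A family of dimension 30 has the size of a boundary divisor of
$\cM$, and this one exists only over surfaces with an Eckardt point.

\section{Boundary divisors}
\label{boundary}

\point \label{definitions}
Fix $m \geq 2$. An {\em $m$-curve} on a surface $S$ is a reduced curve $H$
whose singular set $Z$ consists of ordinary $m$-fold points. Let
$\nu:\tH \rightarrow H$ be the normalization. Call $H$ {\em balanced} if
there is a meromorphic section $\psi$ of
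$\omega_{\tH} \otimes \nu^* \wedge^2 T_S$ such that:
\begin{enumerate}
\item[(i)] $\psi$ has simple poles on $\nu^{-1}Z$ and no other poles;
\item[(ii)] for each $p \in Z$, the residues of $\psi$ at the $m$ points
over $p$ are one and the same nonzero element of $\wedge^2T_pS$.
\end{enumerate}
If $-K_S$ is ample then $H^0(\tH,\nu^*K_S)=0$, so the residues can be
prescribed freely and every $m$-curve is balanced.

A smooth connected curve $C$ is {\em admissible} for $H$ if it contains
$Z$, it is transverse to every branch of $H$, the divisor $mC+H$ is very
ample, $H^1(S,\oh(C))=0$, and
\begin{equation} \label{admissible}
H^1(S, \cI_Z^i(H+kC))=0 \qquad (0 \leq i \leq m-1, \;\; 1 \leq k \leq m).
\end{equation}
For a given $H$ and all large $e$, a general member of $|eL|$ through $Z$
is admissible.

\tpoint{Theorem} \label{smooth}
{\em Let $H$ be a balanced $m$-curve and let $C$ be admissible. There is a
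one-parameter family of smooth curves in $|mC+H|$ whose limit is a stable
map $\Sigma \cup \tH \rightarrow S$. Here $\Sigma$ is a smooth connected
cover of $C$ of degree $m$, the map on $\tH$ is $\nu$, and every node joins
$\Sigma$ to $\tH$.}

\vspace{2mm}
We prove this in Section \ref{smoothing}, and first draw the consequence
for characteristic numbers.

Say that a curve $H\subset S_0$ with ordinary singularities {\em lifts} if
there are a disc $T$, a nonconstant map $(T,0) \rightarrow (B,0)$, and a
deformation $\nu_t:\tH_t \rightarrow S_t$ of $\nu$ over $T$, in which the
branches through each singular point $p$ continue to pass through a common
point $p(t)$.

\tpoint{Corollary} \label{dichotomy}
{\em Suppose that $S_0$ is not a plane and that $m$ is prime. Let $H$ be a
balanced $m$-curve on $S_0$, and let $C$ be admissible with
$mC+H \in |dL|$. Then either $H$ lifts, or $t_d(S_0)<t_d(S_b)$ for general
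$b$.}

\bpf
Let $\mu \in \cM$ be a point over $0$ whose stable map
$\Gamma=\Sigma\cup\tH\rightarrow S_0$ is given by Theorem \ref{smooth}.

{\em Step 1: there is a boundary divisor $\Xi$ through $\mu$ along which
$D$ is nonreduced.} Near a general point of $C$, choose coordinates $x,y$
on the fibres of $\cS$ with $C=\{y=0\}$. For $\mu'\in\cM$ near $\mu$, two
chosen sheets of $\Sigma$ deform to graphs $y=y_1(x,\mu')$ and
$y=y_2(x,\mu')$. The equation $y_1(0,\mu')=y_2(0,\mu')$ holds at $\mu$.
Wherever it holds the graphs coincide, by Lemma \ref{crossing}, so $D$ is
nonreduced. Hence the proper closed subset of $\cM$ where $D$ is nonreduced
has dimension $n$ at $\mu$.

{\em Step 2: the multiple points of $H$ persist along $\Xi$.} Let
$(T,0) \rightarrow (\Xi,\mu)$ be a morphism from a smooth curve. The
divisor $\rho_*[\Gamma_T]$ on $\cS_T$ has nonreduced fibres, so it has a
component $\cC$ of multiplicity $k \geq 2$. Since $k\,\cC_0 \leq mC+H$ and
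$H$ is reduced, $\cC_0$ is supported on $C$.

A component of $\Gamma_T$ mapping onto $\cC$ therefore has special fibre
$\Sigma$. Because $\Gamma$ is reduced, there is just one such component
$\Sigma_T$, and $k\,\cC_0=\rho_*[\Sigma]=mC$. As $m$ is prime, $\cC_0=C$.
Thus the curves $\cC_t$ are a smooth deformation of $C$.

At a node of $\Gamma$, the surface $\Gamma_T$ has an equation $uv=f(t)$. It
is reducible there, since $\Sigma_T$ contains only one of the two branches.
So $f=0$. It follows that the other components of $\Gamma_T$ form a smooth
family $\tH_t$, and that all nodes of $\Gamma_t$ map to $\cC_t$.

Let $p\in Z$ and let $t$ be near $0$. Any two of the $m$ deformed branches
at $p$ cross transversely at a point near $p$. By Lemma \ref{crossing} this
point is the image of a node, so it lies on $\cC_t$. But each branch meets
$\cC_t$ in only one point near $p$. Hence all $m$ branches pass through the
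same point. In particular, if $\Xi$ dominates $B$ then $H$ lifts.

{\em Step 3: if $\Xi$ lies over $0$, then $\Delta|_\Xi$ is generically
finite.} Otherwise we can choose $T\rightarrow \Xi$ as in Step 2,
nonconstant, with $\Delta$ constant on $T$. For $t$ near $0$ the map
$\rho_t$ is finite. By Lemma \ref{dual}, its sommets and the nonlinear
components of its image do not depend on $t$. Every component of $\Gamma_t$
contains a node, so a line in the image contains a sommet. If this line
moved, $S_0$ would be swept out by lines through a point, and would be a
plane. So the whole image is constant.

There are only finitely many finite stable maps of given degree with given
image and sommets. Indeed, each normalized component is a cover of bounded
degree of a fixed smooth curve, branched within a fixed finite set, and the
nodes lie over the sommets. So $\rho_t$, $D_t$ and $\Delta_t$ are all
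constant. This contradicts the finiteness in \ref{space}.

Proposition \ref{conservation} now completes the proof.
\epf

\epoint{Proof of Proposition \ref{eckardt}} \label{eckardtproof}
The three lines form a balanced 3-curve $H\in|L|$. A general plane section
through $p$ is admissible: (\ref{admissible}) holds because $2L$, $3L$ and
$4L$ are very ample with no higher cohomology. In a family joining $S_0$ to
a general cubic surface, $H$ does not lift, as a general cubic surface has
no Eckardt point. \qed

\section{Proof of Theorem \ref{smooth}}
\label{smoothing}

The total space of the family will be a surface in $S\times\mathbb{A}^1$
that has multiplicity $m$ along a double structure on $C$. Let $g$ and $h$
be equations of $C$ and $H$. Put $D=mC+H$ and
$Z^\circ=(C \cap H) \setminus Z$. Near a point of $C$ we trivialize the
line bundles and use coordinates $x,y$ with $y=g$.

\epoint{The first-order term}
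Adjunction identifies $\oh_H(H)$ with $\omega_H \otimes \wedge^2 T_S$, a
local function $\phi$ corresponding to
$\phi\,(dy/h_x) \otimes \partial_x \wedge \partial_y$. As $g\psi$ is
regular on $\tH$, it defines a section of $\oh_H(H+C)$. Since
$H^1(\oh(C))=0$, this extends to $\phi \in H^0(S,\oh(H+C))$. It vanishes on
$Z^\circ$.

At $p \in Z$ let the residue of $\psi$ be $c\,\partial_x\wedge\partial_y$,
with $c\neq0$. On each branch of $H$, the function $h_x$ has order $m-1$,
so $\phi-ch_x$ has order at least $m$. A nonzero binary form of degree less
than $m$ cannot vanish on $m$ distinct lines. Hence
$\phi - ch_x \in \fm_p^m$.

It follows that
$$
\gamma = \frac{\phi}{mh}\Big|_C
$$
is a meromorphic section of $\oh_C(C)$ with a simple pole at each point of
$Z$, and no other poles. At $p\in Z$ we now choose $x$ so that
$\gamma=1/x$. In these coordinates $c=1$.

\epoint{A filtration}
Let $Y=S \times \mathbb{A}^1$, with coordinate $\ep$ on the second factor,
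and identify $S$ with $S\times 0$. Near a point of $C$ put
$$
(u,G)=\begin{cases}
(\ep,\; y-\ep\gamma(x)) & \text{if the point is not in } Z,\\
(y,\; xy-\ep) & \text{if the point is in } Z.
\end{cases}
$$
In both cases $x,u,G$ are coordinates on $Y$, and $\cI_1=(u,G)$ is the
ideal of $C$. The ideals $(u^2,G)$ glue to an algebraic ideal sheaf
$\cI_2$. It is the preimage in $\cI_1$ of the line subbundle of
$\cI_1/\cI_1^2$ generically spanned by $dy-\gamma\,d\ep$. Define
$\cI_{2i}=\cI_2^i$ and $\cI_{2i+1}=\cI_1\cI_2^i$.

Give $x,u,G$ the weights $0,1,2$. Then $\cI_j$ consists of the functions of
weighted order at least $j$. The function $\ep$ has order 1 (at a point of
$Z$ it equals $xu-G$), so $\cI_j \cap (\ep)=\ep\,\cI_{j-1}$. Also
$\cI_1\oh_S=(g)$ and $\cI_2\oh_S=g\,\cI_Z$. We obtain exact sequences
$$
0 \rightarrow \cI_{j-1}(D) \stackrel{\ep}{\rightarrow} \cI_j(D) \rightarrow
\cI_Z^{\lfloor j/2 \rfloor}\bigl(H+(m-\lceil j/2 \rceil)C\bigr) \rightarrow 0,
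$$
whose last terms are sheaves on $S$. By (\ref{admissible}) we have
$H^1(Y,\oh(D))=0$, and then by induction on $j$,
\begin{equation} \label{vanish}
H^1(Y,\cI_{2m-2}(D))=0.
\end{equation}

\epoint{The equation of the family}
We claim that $g^mh-\ep g^{m-1}\phi$ lies locally in $\cI_{2m}+(\ep^2)$.
Near a point of $C\setminus Z$, write $\phi=m\gamma h+yv$. Then the
expression is congruent to $(h-\ep v)G^m$ modulo $\ep^2$.

Near $p \in Z$, write $h=\sum_{j=0}^m h_jx^{m-j}y^j$ with holomorphic
$h_j$. The function
$$
\phi-\sum_{j=0}^{m-1} (m-j)h_jx^{m-j-1}y^j
$$
lies in $\fm_p^m$. It vanishes on $C$, since $\phi=mh/x$ there. So it has
the form $y\sum_{j=0}^{m-1} v_jx^{m-1-j}y^j$. Modulo $\ep^2$ we now have
$$
g^mh-\ep g^{m-1}\phi \equiv \sum_{j=0}^m h_jG^{m-j}y^{2j}
-\ep y\sum_{j=0}^{m-1} v_jG^{m-1-j}y^{2j},
$$
and the right side lies in $\cI_{2m}$. This proves the claim.

We thus have a global section of $(\cI_{2m}/\ep^2\cI_{2m-2})(D)$. By
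(\ref{vanish}) it lifts to
$$
F \in H^0(Y,\cI_{2m}(D)), \qquad F|_{\ep=0}=g^mh.
$$
Both properties survive if we add $\ep^{2m}w$ to $F$, for any
$w \in H^0(S,\oh(D))$.

\epoint{The limit}
Let $\tilde{Y}$ be the blow-up of $\cI_2$. Let
$\mathcal{F} \subset \tilde{Y}$ be the zero scheme of $F$, regarded as a
section of the invertible sheaf $\cI_2^m\oh_{\tilde{Y}}(D)$. Locally write
$F=\sum_{j=0}^m F_jG^{m-j}u^{2j}$. In the charts $G=\zeta u^2$ and
$u^2=\zeta' G$, the equations of $\mathcal{F}$ are
$$
\sum F_j\zeta^{m-j}=0 \qquad\text{and}\qquad \sum F_j(\zeta')^j=0.
$$
We examine the fibre $\ep=0$. Away from $C$ it is the smooth curve
$H\setminus C$. There are three other cases.

(a) {\em Over $C \setminus Z$, with $\zeta$ finite.} This part of the fibre
of $\tilde Y$ is a smooth surface $E$ with local coordinates $x,\zeta$. It
is a bundle of affine lines over $C\setminus Z$. Since $F_0|_{\ep=0}=h$,
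the equation of $\mathcal{F}\cap E$ is a polynomial in $\zeta$ with leading
term $h\zeta^m$. Adding $\ep^{2m}w$ to $F$ adds $w$ to the constant term.
As $D$ is very ample, this polynomial and the sections $w$ span a linear
system on $E$ with no base points and with two-dimensional image. By
Bertini's theorems (\cite[6.3]{jou}), for general $w$ the curve
$\mathcal{F}\cap E$ is smooth and irreducible. Fix such a $w$, and let
$\Sigma$ be the closure of this curve. It has degree $m$ over $C$.

(b) {\em Over $C \setminus Z$, with $\zeta'=0$.} Here $h$ must vanish, so
there is one point over each point of $Z^\circ$. At such a point
$h_x \neq 0$, and we can solve the equation for $x$. So $\mathcal{F}$ is
locally $\{\ep^2=\zeta' G\}$, and the fibre has a node. Its branch
$\zeta'=0$ lies on $H$, and its branch $G=0$ lies on $\Sigma$.

(c) {\em Over $p \in Z$.} Setting $\ep=0$ gives $\sum F_jx^{m-j}y^j=h$. The
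branches of $H$ are transverse to each other and to $C$. Hence
$F_0(p) \neq 0$, and $\sum F_j(p)\zeta^{m-j}$ has $m$ simple roots. So
$\mathcal{F}$ has $m$ points over $p$. At each of them $x,y$ are
coordinates on $\mathcal{F}$, and
$$
\ep=y(x-\zeta y).
$$
Again the fibre has a node. The branch $y=0$ lies on $\Sigma$, and the
other is one of the $m$ branches of $H$.

Thus $\mathcal{F} \rightarrow \mathbb{A}^1$ is, near $0$, a family of nodal
curves with special fibre $\Sigma \cup \tH$. Its other fibres are smooth
members of $|D|$. The map from the special fibre to $S$ is finite, hence
stable. \qed

\section{Completing an arrangement to a balanced curve}
\label{completing}

An {\em arrangement} on $S$ is a curve $A=A_1+\dots+A_k$, with $k \geq 2$,
where the $A_i$ are smooth, pairwise transverse members of $|L|$. Any
number of them may pass through one point.

\tpoint{Proposition} \label{complete}
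{\em Let $A$ be an arrangement of $k$ curves, and let $m \geq 2k$. For all
large $q$ there is an irreducible curve $A'$ such that $A+A'$ is a balanced
$m$-curve in $|((m-1)q+1)L|$.}

\point
The proof takes up this section. Let $a$ be an equation of $A$, let $W$ be
its singular set, and let $k_p$ be its multiplicity at $p$. Put
$P=((m-1)q+1-k)L$. On each $A_i$ choose a reduced divisor $Z_i'$, disjoint
from $W$, with $Z_i'+(W\cap A_i) \sim qL|_{A_i}$. Let $Z'=\bigcup Z'_i$ and
$Z=W \cup Z'$. The other components of $A$ cut out $\sum (k_p-1)p$ on
$A_i$, so
\begin{equation} \label{restriction}
P|_{A_i} \sim \sum_{p \in Z \cap A_i} (m-k_p)\,p.
\end{equation}

\tpoint{Lemma} \label{van}
{\em Fix an ideal $\mathfrak{a}$ cosupported in $W$, an integer $c$, and
$0 \leq i \leq m-2$. Then $H^1(S,\mathfrak{a}\,\cI_{Z'}^i(P+cL))=0$ for
large $q$.}

\bpf
For $i=0$ this is Serre vanishing. For $i>0$ use induction and the sequence
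$$
0 \rightarrow (\mathfrak{a}:a)\,\cI_{Z'}^{i-1}(-A)
\stackrel{a}{\rightarrow} \mathfrak{a}\,\cI_{Z'}^i
\rightarrow (\mathfrak{a}\oh_A)(-iZ') \rightarrow 0,
$$
twisted by $P+cL$. The last term becomes a fixed sheaf on $A$ tensored with
a line bundle of degree $(m-1-i)qL^2+O(1)$ on each component. It has no
$H^1$ for large $q$.
\epf

\epoint{The curve $A'$}
Let $\tilde{S}$ be the blow-up of $Z$, with exceptional curves $E_p$. Let
$\tilde{A}=\coprod A_i$ be the strict transform of $A$, and put
$\tilde{P}=P-\sum_{p\in Z} (m-k_p)E_p$. By (\ref{restriction}), $\tilde P$
is trivial on $\tilde{A}$. We check that $|\tilde{P}|$ has no base points
for large $q$.

First let $\mathfrak{b}=\prod_{p \in W}\fm_p^{m-k_p}$. At an ordinary
$k_p$-fold point, $\fm_p^j\oh_A=\fm_p^j\oh_{\tilde{A}}$ for $j \geq k_p-1$.
Hence $(\mathfrak{b}\oh_A)(P-(m-1)Z') \cong \oh_{\tilde{A}}$. Take the
sequence above with $\mathfrak{a}=\mathfrak{b}$ and $i=m-1$, twisted by
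$P$. Its first term has no $H^1$ by Lemma \ref{van}, so there are no base
points on $\tilde{A}$.

Next consider the sections $a^{m-1}v$ with $v \in H^0(P-(m-1)A)$. They
embed $S \setminus A$, and have no common zero on $E_p \setminus \tilde{A}$
for $p \in Z'$.

Finally, by Lemma \ref{van} with $\mathfrak{a}=\cI_W^m$, a section $v$ of
$\cI_{Z'}^{m-2}(P-A)$ can be given any leading forms of degrees $m-2k_p$ at
the points $p\in W$. The sections $av$ have no common zero on
$E_p \setminus \tilde{A}$ for $p \in W$.

By Bertini, a general $\tilde{A}' \in |\tilde{P}|$ is smooth, irreducible
and transverse to the $E_p$. It is disjoint from $\tilde{A}$. If $A'$ is
its image in $S$, then $H=A+A'$ is an $m$-curve with singular set $Z$.

\epoint{The curve $H$ is balanced}
The adjoint ideal of $A'$ is $\mathfrak{c}=\prod_{p\in Z}\fm_p^{m-k_p-1}$,
so there is an exact sequence
$$
0 \rightarrow \oh_S \rightarrow \mathfrak{c}(P) \rightarrow
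\nu_*\omega_{\tilde{A}'}\otimes\oh(-K_S) \rightarrow 0.
$$
By Lemma \ref{van}, $H^1(\mathfrak{c}(P))=0$. Serre duality then gives
$h^0(\tilde{A}',\nu^*K_S) \leq h^0(S,K_S)$. Restriction from $S$ to
$\tilde A'$ is injective on $H^0(K_S)$ for large $q$, so it is bijective.

For $\theta \in H^0(\tH,\nu^*K_S)$ and $p\in Z$, let $\tr_p\theta$ be the
sum of the values of $\theta$ at the $m$ points over $p$. By Serre duality,
elements $\varepsilon_p \in \wedge^2T_pS$ are the common residues of some
$\psi$ exactly when
$$
\sum_{p\in Z} \langle \varepsilon_p, \tr_p\theta \rangle=0
\quad\text{for all } \theta.
$$
There is a solution with every $\varepsilon_p \neq 0$ unless some $\theta$
has nonzero trace at exactly one point.

So suppose that the trace of $\theta$ vanishes at all but at most one point
of $Z$. On $\tilde{A}'$, $\theta$ is the restriction of some
$\omega \in H^0(S,K_S)$. On $A_i$, the section $\theta+(m-1)\omega$ of
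$K_S|_{A_i}$ vanishes at all but at most one point of $Z'_i$. For large $q$
it is therefore zero. This gives
$$
\tr_p\theta=\bigl(-k_p(m-1)+m-k_p\bigr)\,\omega(p)=m(1-k_p)\,\omega(p)
\qquad (p\in Z).
$$
So the trace vanishes on $Z'$, and $\omega$ vanishes at all but at most one
point of $W$.

Each point of $W$ lies in some $A_i \cap A_j$. Let $a_i,a_j$ be equations
of these curves, and choose $v \in H^0(2L)$ with no zero in $W$. The
residues of $v\omega/(a_ia_j)$ on $A_i\cap A_j$ sum to zero
(\cite[Ch.~5]{gh}). Thus $\omega$ cannot be nonzero at just one point of
this set. So $\omega$ vanishes on $W$, and the trace of $\theta$ vanishes
everywhere. This proves Proposition \ref{complete}. \qed

\section{An arrangement that determines the surface}
\label{staudt}

\tpoint{Proposition} \label{rigid}
{\em Every surface $S$ carries an arrangement $A$ with the following
property. If $A$ lifts in a family with $S_0=S$, then $S_b$ is conjugate to
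$S$ for uncountably many $b$.}

\vspace{2mm}
Let $V=H^0(S,L)$. We regard an arrangement as a finite set of points in the
projective space $|L|$, represented by vectors in $V$. Whether two members
are transverse depends only on the pencil they span. By Bertini, a general
member is smooth and is transverse to any given smooth member.

\epoint{Pencils are preserved} \label{pencils}
Suppose three members $A_1,A_2,A_3$ of an arrangement are collinear in
$|L|$. In a lift, $A_{2,t}$ and $A_{3,t}$ cut out the same divisor on
$A_{1,t}$. The bundle $\oh(A_{2,t}-A_{3,t})$ is topologically trivial, and
$\operatorname{Pic}^0 S_t \rightarrow \operatorname{Pic}^0 A_{1,t}$ is
injective by the Lefschetz theorem. So $A_{2,t}\sim A_{3,t}$, and by
symmetry all three curves are linearly equivalent. The ratio of the
equations of $A_{2,t}$ and $A_{3,t}$ is constant on $A_{1,t}$, so the three
curves lie in a pencil.

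Consequently, members joined by chains of collinear triples lift to zero
loci of sections $a(t)$ of a single family of line bundles $L_t$, with
$L_0=L$. Collinear triples stay collinear. For small $t$, noncollinear
triples stay noncollinear. The cross-ratio of a collinear quadruple is a
holomorphic function of $t$.

\tpoint{Lemma} \label{link}
{\em Suppose an arrangement contains two ordered quadruples, each made of
distinct collinear points, with the same cross-ratio. Then it can be
enlarged so that the two cross-ratios remain equal in every lift. The two
quadruples and all new members are joined by chains of collinear triples.}

\vspace{2mm}
We call this {\em linking} the quadruples.

\bpf
Write the quadruples as $f(v_i)$ and $f'(v_i)$, where
$f,f':\com^2 \rightarrow V$ are injective linear maps. Choose a general
basis $e_1,e_2$ of $\com^2$, and scale the $v_i$ so that $v_i=e_1+c_ie_2$.
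Let $\lambda:\com^2 \rightarrow V$ be a general linear map. Add the members
$$
o_1=\lambda(e_1)-f(e_1), \quad o_2=\lambda(e_2)-f(e_2), \quad
b_i=\lambda(e_1)+c_if(e_2), \quad \lambda(v_i).
$$
Do the same for $f'$, with the same $\lambda$ and another general basis.

We have $b_i-f(v_i)=o_1$ and $\lambda(v_i)-b_i=c_io_2$. So the collinear
quadruples $(f(v_i))$, $(b_i)$, $(\lambda(v_i))$ are related by two
perspectivities. Each centre lies on neither of the two lines concerned. By
\ref{pencils} the perspectivities persist in a lift, and they preserve
cross-ratios. The same holds for $f'$.

It remains to check that we have an arrangement. Each new member has the
form $\lambda(w)+v$, with $w \neq 0$ and $v\in V$ independent of $\lambda$.
It is therefore general, hence smooth and transverse to the old members.
Two new members with independent vectors $w$ form a general pair. The only
other pairs lie among $o_1,b_1,\dots,b_4$, or among their analogues for
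$f'$. Such a pair spans the same pencil as a general member and one of
$f(e_2)$, $f(v_i)$. These are smooth members, so the pair is transverse.
\epf

\epoint{Construction of $A$}
Choose $\kappa$ so that $S$, embedded by $V$, is cut out by forms of degree
$\kappa$. Choose a general basis $x_0,\dots,x_s$ of $V$. Choose finitely
many general points $p_j \in S$, enough that no nonzero section of
$\kappa L$ vanishes at all of them. Put $c_{ij}=(x_i/x_0)(p_j)$. Start with
the members
$$
x_0, \qquad x_i, \qquad x_i-x_0, \qquad x_i-c_{ij}x_0 \qquad (1 \leq i \leq s).
$$
Any two of them form a general pair, so this is an arrangement. As
$s\geq2$, each $p_j$ is one of its singular points.

Let $\Phi_\alpha(x_0,\dots,x_s)$ be finitely many forms of degree $\kappa$
cutting out $S$. Let $R \subset \com$ be the ring generated by their
coefficients and the $c_{ij}$. Fix a finite presentation of $R$ over
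$\mathbb{Z}$ on these generators. Let $\Omega \subset R$ consist of $0$,
$1$, the generators, and all intermediate values met in evaluating the
relations. Consider a map from $\Omega$ to a commutative ring that
preserves $0$, $1$ and all identities $a+b=c$ and $ab=c$ within $\Omega$.
By construction it extends to a homomorphism on $R$.

Choose general $y_0,y_1 \in V$. Add the member $y_0$, labelled $\infty$,
and the members $y_1-cy_0$, labelled by $c \in \Omega$. For the identities
within $\Omega$, link quadruples as follows.

\begin{center}
\begin{tabular}{|l|l|} \hline
identity & linked quadruples \\ \hline
$a+b=c$, with $a \neq b$ both nonzero & $(\infty,a,b,0)$ and $(\infty,b,a,c)$ \\
$a+a=c$, with $a \neq 0$ & $(\infty,a,0,c)$ and $(\infty,a,c,0)$ \\
$ab=c$, with $a \neq 0$ and $b \neq 0,1$ & $(\infty,0,1,b)$ and $(\infty,0,a,c)$ \\ \hline
\end{tabular}
\end{center}

\noindent
In each row, equality of the cross-ratios is equivalent to the identity.
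The omitted identities are preserved by any map that preserves $0$ and $1$.
Finally, link $(x_0,\,x_i,\,x_i-x_0,\,x_i-c_{ij}x_0)$ with
$(\infty,0,1,c_{ij})$ for all $i,j$. Call the resulting arrangement $A$.

\epoint{Proof of Proposition \ref{rigid}}
Take a lift of $A$ over a small disc $T$. All members are joined by chains
of collinear triples, so they lift to sections of one bundle $L_t$. After
rescaling $y_1(t)$, the member labelled $c$ lifts to
$y_1(t)-\sigma_t(c)y_0(t)$, where $\sigma_t(0)=0$ and $\sigma_t(1)=1$. By
the links in the table, $\sigma_t$ extends to a ring homomorphism
$R \rightarrow \com$. It is holomorphic in $t$, and $\sigma_0$ is the
inclusion.

By the last links, after rescaling $x_i(t)$, the member $x_i-c_{ij}x_0$
lifts to $x_i(t)-\sigma_t(c_{ij})x_0(t)$. For small $t$ the sections
$x_i(t)$ embed $S_t$ in $\proj^s$, and they send $p_j(t)$ to
$(1:\sigma_t(c_{1j}):\dots:\sigma_t(c_{sj}))$. So the section
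$\Phi_\alpha^{\sigma_t}(x_0(t),\dots,x_s(t))$ of $\kappa L_t$ vanishes at
every $p_j(t)$. By semicontinuity and the choice of the $p_j$, it is zero.

The ring $R$ is countable, so $\sigma_t$ is injective for all but countably
many $t$. It then extends to an automorphism $\sigma$ of $\com$. We have
embedded $S_t$ in the irreducible surface $S^\sigma$, so
$S_t \cong S^\sigma$. \qed

\section{Proofs of the main theorems}
\label{proofs}

We use the following remark. If a family over an irreducible base is
defined over a countable algebraically closed field $K\subset\com$, then
$\operatorname{Aut}(\com/K)$ permutes the $K$-generic points of the base
transitively. The fibres over these points are thus all conjugate.

\epoint{Proof of Theorem \ref{drop}} \label{dropproof}
If $S$ is a plane, so is every $S_b$, and there is nothing to prove.
Otherwise, let $A$ be the arrangement of Proposition \ref{rigid}, with $k$
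members, and fix a prime $m \geq 2k$. Apply Proposition \ref{complete} for
$m$ consecutive large values of $q$, obtaining balanced $m$-curves
$H_q \supset A$. The integers $(m-1)q+1$ cover all residues modulo $m$.
Hence there is a $d_0$, depending only on $S\subset\proj^r$, such that for
each $d \geq d_0$ some $H_q$ has an admissible curve $C$ with
$mC+H_q \in |dL|$.

The inequality is Proposition \ref{conservation}. If equality holds, then
$H_q$ lifts by Corollary \ref{dichotomy}, and so does $A$. By Proposition
\ref{rigid}, $S_b$ is conjugate to $S$ for uncountably many $b$. By the
remark above, this holds for all but countably many $b$. \qed

\epoint{Proof of Theorem \ref{finite}}
A surface of degree $e$ spans a linear space of dimension at most $e+1$,
and $t_d$ is unchanged on passing to the span. So our surfaces correspond
to a subset $\mathcal{T}$ of a single Hilbert scheme of smooth surfaces,
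which is of finite type. The function $t_d$ on this scheme is
constructible, since it counts the points in a general fibre of an
algebraic incidence correspondence.

Let $Q$ be one of the finitely many irreducible components of the closure
of $\mathcal{T}$. For each $d\in\mathbb{D}$, we have $t_d=c_d$ on a dense
subset of $Q$, hence on a dense open subset $Q_d$. Choose a countable
algebraically closed field $K$ over which $Q$ and all the $Q_d$ are
defined. It suffices to show that each $S \in \mathcal{T} \cap Q$ is
conjugate to the $K$-generic members of $Q$.

This is clear if $Q$ is a point. Otherwise, let $B$ be the normalization of
an irreducible curve in $Q$ through $S$ and a $K$-generic point. All but
countably many points of $B$ map to $K$-generic points. In particular
$t_d(S_b)=c_d=t_d(S)$ for $d\in\mathbb{D}$ and general $b$. Now apply
Theorem \ref{drop} with some $d\in\mathbb{D}$ such that $d \geq d_0$. \qed

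\epoint{Proof of Theorem \ref{five}}
Move the fifth point along a line joining $(\xi,\eta)$ to an algebraically
independent pair. Over an open subset $B$ of the line, the blow-ups
$\pi:S_b \rightarrow \proj^2$ of the five points form a family of quartic
del Pezzo surfaces. Take $L=-K_{S_b}$, so that $n_d=2d(d+1)$.

Repeat the argument with two changes in \ref{space}. Let $\cU$ consist of
the smooth curves transverse to the five exceptional curves, and let
$\Delta(D)$ be the equation of the dual of $\pi(D)$. Then Proposition
\ref{conservation} holds for $z_d(\xi,\eta)$ in place of $t_d$, and Lemma
\ref{dual} holds for $\pi \circ \rho$, with the same proofs.

The only other use of $\Delta$ is in Step 3 of Corollary \ref{dichotomy}.
Each component of $C+H_q$ is a multiple of $L$, so $\pi$ maps it
birationally onto a curve of degree at least 3. The same is true of its
deformations. Thus $\Delta$ again determines the image of $\rho_t$ and a
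finite set containing its sommets, which is all that Step 3 needs.

Suppose $z_d(\xi,\eta)=z_d$ for some $d \geq d_0$. As in \ref{dropproof},
$S_0$ is conjugate to a surface $S_b$ whose fifth point has algebraically
independent coordinates. Since $\xi,\eta$ are dependent, $S_b$ is defined
over an algebraically closed field of transcendence degree at most 1. So
are its sixteen lines, and hence so are the five points, up to a projective
transformation. This is a contradiction. \qed

\section{Comparison with the calculation for quartics}

\point
The calculations of Zeuthen and Vakil rest on a complete list of the
boundary divisors that contribute. For plane quartics there are eight
(\cite[Section 4]{quartics}). With $C$ a line, Theorem \ref{smooth}
produces limits of three of these shapes: $P$ when $m=2$ and $H$ is a
smooth conic, $Y$ when $m=2$ and $H$ is a pair of lines, and $T$ when $m=3$
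and $H$ is a line. In these cases the singularities of $H$ impose
independent conditions.

In large degree, the boundary also reflects curves $H$ whose singularities
impose dependent conditions. Whether such a curve exists can depend on the
equations of the surface, and Theorem \ref{drop} shows that this dependence
does not cancel in the final count.

\point
By Proposition \ref{eckardt}, no expression in Gromov--Witten invariants,
or in any other deformation invariants, gives $t_4$ for all smooth cubic
surfaces. The plane has no moduli, so our results neither compute
$t_d(\proj^2)$ nor exclude a formula special to it. We also do not know
whether the finite ambiguity in Theorem \ref{finite} can be removed.

\end{document}
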